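\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Tay}{Tay}
\newcommand{\cA}{\mathcal A}\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

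\title{The Curvature of a Completely Positive Map\\ and the Indices of Its Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the curvature of a completely positive map on a semifinite factor when the powers of its index are replaced by the indices of its powers. We extend the Muhly--Solel existence theorem to subproduct systems that satisfy a regularity condition. For maps given by commuting operators we find exactly which relations guarantee that the curvature exists: their generic order of nilpotence must not exceed the dimension of their variety.

\textbf{2020 Subject Classification} Primary: 46L57, 47A13. Secondary: 46L08, 46L51.
\end{abstract}

\section{Introduction}

In \cite{MS}, Muhly and Solel attached an index $d(\Theta)$ to every contractive, normal, completely positive map $\Theta$ on a semifinite factor $(N,\tr)$. They proved that the curvature
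\begin{equation}\label{old}
K(\Theta,\tr)=\lim_{k\to\infty}\frac{\tr(I-\Theta^k(I))}{\sum_{j<k}d(\Theta)^j}
\end{equation}
exists whenever the index is finite. They also proved that if $\Theta$ is pure, meaning that $\Theta^k(I)\to0$ strongly, and $\tr(I-\Theta(I))<\infty$, then $K(\Theta,\tr)=\tr(I-\Theta(I))$ exactly when $\Theta$ is an endomorphism. For $\Theta_T(y)=\sum_{i=1}^dT_iyT_i^*$ the index is the dimension of the span of the $T_i$, and (\ref{old}) extends the curvature of Kribs \cite{Kr} and Popescu \cite{Po}.

The denominator in (\ref{old}) is often too large. The $j$th increment of the numerator is at most $d(\Theta^j)\tr(I-\Theta(I))$, and $d(\Theta^j)$ is submultiplicative. So if $d(\Theta)\ge1$ and $d(\Theta^m)<d(\Theta)^m$ for a single $m$, then (\ref{old}) is zero or infinite. In particular it does not recover Arveson's curvature of a commuting tuple \cite{Ar}. The sharper normalization is
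\begin{equation}\label{new}
\kappa(\Theta,\tr)=\lim_{k\to\infty}\frac{\tr(I-\Theta^k(I))}{\sum_{j<k}d(\Theta^j)}.
\end{equation}
Sarkar, Trivedi and Veerabathiran \cite{STV} introduced it for representations of the subproduct systems of Shalit and Solel \cite{SS}, with the proviso that the limit exist. They treat product systems, where the result is that of \cite{MS}, and the symmetric system, which is Arveson's setting. Our objective is to decide when (\ref{new}) exists. It does not always exist, even when $d(\Theta^j)=2$ for all $j\geq1$.

Our first result concerns an arbitrary subproduct system of left-finite correspondences over a finite factor, with dimensions $d_n$. Theorem \ref{general} gives a necessary and sufficient condition for $\tr(\Theta^n(y))/d_n$ to converge for every representation and every positive $y$ of finite trace. The existence theorem of \cite{MS} is the case of a product system.

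The curvature involves only $y=I-\Theta(I)$, and it can exist when that condition fails. For commuting operators we settle the question completely. Let $\fa\subseteq\mathbb C[z_1,\dots,z_d]$ be a homogeneous ideal whose zero set has dimension $D\ge1$, and let $A$ be the quotient ring. Let $\ell(\fa)$ be the least $\ell$ such that $\fp^\ell A_\fp=0$ for all primes $\fp\supseteq\fa$ of dimension $D$; thus $\ell(\fa)=1$ for radical ideals. Our main result, Theorem \ref{main}, says that (\ref{new}) exists for all commuting row contractions in semifinite factors whose homogeneous relations generate $\fa$ \emph{if and only if}
\[
\ell(\fa)\le D .
\]
Neither purity nor finite rank is assumed. When $\ell(\fa)>D$, the limit fails to exist already for a pure tuple in $B(H)$ with defect of rank one. When $\ell(\fa)\le D$ and $\Theta$ is pure with defect of finite trace, we also compute the limit: $I-\Theta^k(I)$ may be replaced by the projection onto $\ker\Theta^k(I)$ (Theorem \ref{value}). For $N=B(H)$, $\fa=0$ and finite rank, this is the integrality theorem of Greene, Richter and Sundberg \cite{GRS}, in the form given by Fang \cite{Fa}. For noncommuting operators we do not characterize the bare existence of (\ref{new}).

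The threshold has the following source. Along a variety of dimension $D$, a function in the Drury--Arveson space has square integrable boundary derivatives in the normal directions up to order $D-1$. Derivatives of higher order behave like functions in a Bergman space.

Several of our tools are borrowed. Rescaling jets along a submanifold to Bargmann--Fock space is standard; see Finski \cite{Fi}. Boundary rescaling of \emph{polynomial} submodules is used by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT}; our submodules are arbitrary and we do not use their results. Taylor expansion in the mean goes back to Calder\'on and Zygmund, condition (b) of Definition \ref{regular} is Le Cam's contiguity, and our counterexamples are modelled on the zero sets of Horowitz \cite{Ho}.

The next section assembles what we need about subproduct systems, modules and polynomials. Section 3 treats general subproduct systems. Section 4 proves the existence of the curvature for commuting tuples and computes it. The last section shows that the threshold is exact.

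\section{Preliminaries}

The three subsections are independent, and only the first is needed in Section 3. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Subproduct systems and their representations}

Let $M$ be a finite factor with normalized trace and let $\mathcal E$ be a left-finite $W^*$-correspondence over $M$. A \emph{subproduct system} $X$ consists of subcorrespondences $X(n)\subseteq\mathcal E^{\otimes n}$ with $X(0)=M$, $X(1)=\mathcal E$ and $X(m+n)\subseteq X(m)\otimes X(n)$. We write $p_n$ for the projection onto $X(n)$ and put $d_n=\dim_lX(n)$. To avoid trivialities we assume $d_n>0$.

A \emph{representation} $T$ of $X$ on a left $M$-module $H$ is an $M$-linear contraction $\tilde T:\mathcal E\otimes H\to H$ whose iterates satisfy $\tilde T_n=\tilde T_n(p_n\otimes I)$. It defines a map $\Theta_T$ on the commutant of $M$, with $\Theta_T^n(y)=\tilde T_n(I_{X(n)}\otimes y)\tilde T_n^*$. An \emph{$X$-shift} is the representation by creation operators on $\bigoplus_nX(n)\otimes H_0$, for a module $H_0$.

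We write $\tr$ for the natural trace on the commutant of any $M$-module. By \cite[Lemmas 2.2 and 2.7]{MS}, $\tr(a^*a)=\tr(aa^*)$ for $M$-linear maps $a$, and $\tr(I_{X(n)}\otimes y)=d_n\tr(y)$. Hence, with $x=I-\Theta_T(I)$ and $y\ge0$,
\begin{equation}\label{basic}
\tr\Theta_T^n(y)\le d_n\tr(y),\qquad \tr(I-\Theta_T^k(I))=\sum_{n<k}\tr\Theta_T^n(x).
\end{equation}
Every map $\Theta$ of finite index on a semifinite factor, represented with finite commutant, is $\Theta_T$ for a representation of the system of Arveson--Stinespring correspondences $X(n)=\mathcal E_{\Theta^n}$ \cite{SS}. In that case $d_n=d(\Theta^n)$.

\subsection{Modules over semifinite algebras}

Let $\cA$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. A \emph{Hilbert module} is a Hilbert space with a normal right action of $\cA$. We write $\Tr$ for the natural trace on the commutant and $\dim$ for the von Neumann dimension. Dimension is additive, and it is preserved by bounded injective module maps with dense range. Submodules need not be closed.

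For a vector $y$ put
\[
[y]=\inf\{\tau(1-p)+\|yp\|:\ p\in\cA\text{ a projection}\}.
\]
Given $p$ and $a\in\cA$, the kernel projection $p'$ of $(1-p)a$ satisfies $ap'=pap'$ and $\tau(1-p')\le\tau(1-p)$. Using this and infima of projections, we get $[y+y']\le[y]+[y']$ and $[Bya]\le\max(1,\|B\|\|a\|)[y]$ for bounded module maps $B$.

The \emph{saturation} of a submodule $\cR$ is the set of $y$ such that $yp\in\cR$ for projections $p$ with $\tau(1-p)$ arbitrarily small. For the same reason it is a submodule, and it lies in $\overline\cR$.

\begin{lemma}\label{nogap}
Let $\cX=L^2(\cA)^k$, let $\cY$ be a Hilbert module and let $\cR\subseteq\cX\oplus\cY$ be a submodule. Suppose there are $\gamma_1,\dots,\gamma_k\in\cX\oplus\cY$ such that $x-\sum\gamma_ix_i\in\cR$ for all $x\in(\cA\cap L^2(\cA))^k$. Then $\dim(\cR^\perp\cap\cX)<\infty$ and
$\cY=\overline{\cR\cap\cY}\oplus\overline{P_\cY\cR^\perp}$.
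\end{lemma}

\begin{proof}
Saturating $\cR$ changes neither $\cR^\perp$ nor $\overline{\cR\cap\cY}$, so we assume $\cR$ saturated. Any $k$ vectors have a polar decomposition $\sum\gamma_ix_i=UGx$, with $G\in L^2(M_k(\cA))$ positive and $U$ a partially isometric module map. Let $q=1_{[0,1/2]}(G)$. Then $1-q$ has finite trace, and $x-UGqx\in\cR$ for all $x\in q\cX$ by saturation. Since $I-P_\cX UGq$ is invertible on $\cX$, it follows that $\cR$ contains the graph of a bounded map $\cX_0\to\cY$, where $\cX_0\subseteq\cX$ is closed and of finite codimension. This proves the first assertion.

The second amounts to $\overline\cR\cap\cY=\overline{\cR\cap\cY}$. Subtracting the element of the graph with the same $\cX_0$-component is a bounded idempotent that preserves $\cR$ and fixes $\cY$. So we may replace $\cR$ by $\cR\cap\cX_0^\perp$. Then the projection $f$ of $\overline\cR$ onto $\overline\cR\ominus(\overline\cR\cap\cY)$ has finite trace. Let $r\ge f$ be the projection onto $\overline\cR\ominus(\cR\cap\cY)$.

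Take finitely many vectors of $\cR$ with right supports of finite trace, and write $UG$ for their polar decomposition. The closed submodule they generate lies in $\cR$. Indeed, the trace of $1_{(0,\epsilon)}(G)$ tends to $0$ with $\epsilon$. So for $x$ in the initial space of $U$ there are $\epsilon$ and $p$, with $\tau(1-p)$ as small as we wish, such that $xp$ is bounded and $1_{(0,\epsilon)}(G)xp=0$. Then $Uxp=UG(G^{-1}xp)\in\cR$.

The projections $e_i$ onto these submodules increase to the identity of $\overline\cR$. A vector in the range of $e_i$ that is killed by $f$ lies in $\cR\cap\cY$, so it is killed by $r$. Hence $\Tr(e_ire_i)\le\Tr f$. In the limit $\Tr r\le\Tr f<\infty$, so $r=f$.
\end{proof}

Let $\cT=\bigoplus_{j\ge0}\cT_j$ be a graded Hilbert module. For a submodule $\cN$, let $\Top_j\cN$ and $\In_j\cN$ be the closures of the sets of $j$th components of elements of $\cN\cap\cT_{\le j}$ and of $\cN\cap\cT_{\ge j}$, respectively. Put $\Top\cN=\bigoplus_j\Top_j\cN$. For closed $\cN$, additivity gives $\sum_{i\le j}\dim\Top_i\cN=\dim(\cN\cap\cT_{\le j})$.

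\begin{lemma}\label{top}
If $\cN_1\subseteq\cN_2$ are closed and $\dim(\cN_2\ominus\cN_1)<\infty$, then $\dim(\Top\cN_2\ominus\Top\cN_1)\le\dim(\cN_2\ominus\cN_1)$.
\end{lemma}

\begin{proof}
Put $Q_j=(\cN_2\cap\cT_{\le j})/(\cN_1\cap\cT_{\le j})$. The maps $Q_{j-1}\to Q_j\to\cN_2/\cN_1$ are injective. The map $Q_j\to\Top_j\cN_2/\Top_j\cN_1$ has dense range and kills the image of $Q_{j-1}$. So its target has dimension at most $\dim Q_j-\dim Q_{j-1}$. Now sum over $j$.
\end{proof}

\subsection{Polynomials along a homogeneous variety}\label{poly}

Let $\cP=\bigoplus\cP_n=\mathbb C[z_1,\dots,z_d]$. Its completion for the norm in which the monomials are orthogonal and $\|z^\gamma\|^2=\gamma!/|\gamma|!$ is the Drury--Arveson space $H^2_d$. The norm is unitarily invariant. For $\zeta$ in the unit sphere $\mathbb S$ put $z_\zeta=\ip z\zeta$; then $z_\zeta^n$ represents evaluation at $\zeta$ on $\cP_n$.

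Let $V$ be a homogeneous variety of pure dimension $D=s+1$, and let $\Sigma$ be the set of its regular points in $\mathbb S$. Let $\mu$ be the measure on $\Sigma$ that is invariant under the rotations $\zeta\mapsto e^{i\theta}\zeta$ and projects to $\pi^{-s}$ times the Fubini--Study volume of $\mathbb PV$. By the theorems of Wirtinger and Lelong \cite{Ch}, $\mu(\Sigma)=\deg V/s!$, and the volume of $\mathbb PV$ in any ball of radius $r$ is at most $Cr^{2s}$. Consequently, for $b\ge0$ and uniformly in $\zeta\in\mathbb S$,
\begin{align}
\int|\ip\eta\zeta|^n(1-|\ip\eta\zeta|^2)^b\,d\mu(\eta)&\le C_b\,n^{-s-b},\label{vol1}\\
\int(1+R|1-\ip\eta\zeta|)^{-D-1}\,d\mu(\eta)&\le CR^{-D}.\label{vol2}
\end{align}
For $\zeta\in\Sigma$ choose orthonormal linear coordinates $z_\zeta$, $t=(t_1,\dots,t_s)$, $w=(w_1,\dots,w_{d-D})$ such that $w=0$ is the tangent space of $V$ at $\zeta$. We take $t$ and $w$ to be measurable functions of the line $\mathbb C\zeta$.

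Let $f$ be a homogeneous polynomial of degree $l$, possibly with values in a Hilbert space. Write $f=\sum_jz_\zeta^{l-j}f_{j,\zeta}$, with $f_{j,\zeta}$ homogeneous of degree $j$ in $(t,w)$, and let $f^>_\zeta$ be the sum of the terms with $j>s$. The terms are orthogonal, and $\|z_\zeta^nf_{j,\zeta}\|^2=\binom{n+j}j^{-1}\|f_{j,\zeta}\|^2$.

\begin{lemma}\label{bessel}
For $j\le s$ and $n\ge1$,
\[
\int\|f_{j,\zeta}\|^2d\mu\le C(1+l)^{j-s}\|f\|^2,\qquad
n^s\int\|z_\zeta^nf^>_\zeta\|^2d\mu\le C\min(1,l/n)\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. By (\ref{vol1}) and Schur's test, $\int|\ip g{z_\zeta^n}|^2d\mu\le Cn^{-s}\|g\|^2$ for $g\in\cP_n$. If $g$ runs over an orthonormal basis of $\cP_n$, then $\sum M_g^*M_g$ is scalar on $\cP_l$ by unitary invariance, and its trace is $\dim\cP_{n+l}$. So for $n\le l$,
\[
\int\|z_\zeta^nf\|^2d\mu\le Cn^{-s}\frac{\dim\cP_{n+l}}{\dim\cP_l}\|f\|^2\le Cn^{-s}\|f\|^2.
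\]
This gives the second estimate for $n\le l$. With $n=l$ it reads
\[
\sum_j\binom{2l}j^{-1}\int\|f_{j,\zeta}\|^2d\mu\le Cl^{-s}\|f\|^2.
\]
The first estimate follows. So does the second for $n>l$, because $\binom{2l}j/\binom{n+l}j\le(2l/(n+l))^{s+1}$ for $j>s$.
\end{proof}

\begin{lemma}\label{repro}
Let $q_\eta$, $\eta\in\Sigma$, be a continuous, compactly supported family of forms of degree $j$ in the variables $w$ at $\eta$, with $q_{e^{i\theta}\eta}=e^{ik\theta}q_\eta$. If $t$ denotes the coordinates at $\zeta$, then
\[
n^{(j+|\alpha|)/2}\Big\|n^s\int z_\eta^{n+|\alpha|+k}q_\eta\,t^\alpha(\eta)\ip\eta\zeta^n\,d\mu(\eta)-z_\zeta^{n+k}t^\alpha q_\zeta\Big\|\to0
\]
pointwise and boundedly in $\zeta\in\Sigma$. In the same sense, $n^s\int|\ip\eta\zeta|^{2n}d\mu(\eta)\to1$.
\end{lemma}

\begin{proof}
Boundedness follows from (\ref{vol1}), since $\|z_\eta^nq_\eta\|\le Cn^{-j/2}$ and $|t(\eta)|^2\le1-|\ip\eta\zeta|^2$. The same estimate shows that the region $1-|\ip\eta\zeta|^2>L/n$ contributes $O(1/L)$.

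The integrand is rotation invariant, so on the remaining region we take $\ip\eta\zeta>0$ and parametrize by $t(\eta)=b/\sqrt n$, $b\in\mathbb C^s$. Then $w(\eta)=O(1/n)$, $\ip\eta\zeta^n\to e^{-|b|^2/2}$ and $n^sd\mu\to\pi^{-s}db$. This proves the last assertion.

Put $z'=(t,w)$. The map $z_\zeta^{m-|\gamma|}z'^\gamma\mapsto\sqrt{(m-|\gamma|)!/m!}\;z'^\gamma$ embeds $\cP_m$ isometrically in the Bargmann--Fock space, where $\|z'^\gamma\|^2=\gamma!$. Under these embeddings
\begin{equation}\label{fock}
n^{j/2}z_\eta^{n+|\alpha|+k}q_\eta\longrightarrow e^{\ip tb-|b|^2/2}q_\zeta(w).
\end{equation}
Indeed, the coefficients converge because the variables $w$ at $\eta$ take values $O(1/n)$ at $\zeta$, and the norms converge to the norm of the limit. It remains to use $\pi^{-s}\int e^{\ip tb-|b|^2}b^\alpha db=t^\alpha$.
\end{proof}

Let $\mathfrak b$ be the intersection of the symbolic powers $\fp^{(D)}$ of the primes of the components of $V$. Its elements vanish to order $D$ along $V$. Put $Y_n=\cP_n\ominus\mathfrak b_n$. For $|\beta|\le s\le n$ let $g_{\beta,\zeta}$ be $z_\zeta^{n-|\beta|}w^\beta$ divided by its norm; this vector lies in $Y_n$.

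\begin{lemma}\label{frame}
The operator $G_n=n^s\sum_{|\beta|\le s}\int\ip{\,\cdot\,}{g_{\beta,\zeta}}g_{\beta,\zeta}\,d\mu$ satisfies $\|G_n-P_{Y_n}\|_1=o(n^s)$.
\end{lemma}

\begin{proof}
The number $\nu$ of indices $\beta$ is the length of $\cP_\fp/\fp^D\cP_\fp$. So the leading term of the Hilbert polynomial gives $\dim Y_n\sim\nu\deg V\,n^s/s!=\Tr G_n$.

The inner product of two products of $n$ linear forms is $1/n!$ times the permanent of the matrix of their inner products. Expanding the permanent gives
\[
|\ip{g_{\beta,\eta}}{g_{\beta',\zeta}}|\le C\big(1+n(1-|\ip\eta\zeta|^2)\big)^s|\ip\eta\zeta|^{n-2s}.
\]
The sum over $\beta,\beta'$ of the squares of these moduli does not depend on the choice of the coordinates $w$. In the parametrization above it tends to $\nu e^{-|b|^2}$, by (\ref{fock}). With (\ref{vol1}) we get $\Tr G_n^2\sim\Tr G_n$. Hence $\|G_n-P_{Y_n}\|_2^2=o(n^s)$, and this operator has rank $O(n^s)$.
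\end{proof}

\section{The Curvature of a Representation of a Subproduct System}

Let $X$ be a subproduct system. Put $L_n=X(n)\otimes L^2(M)$, let $B_n$ be the commutant of the left action of $M$ on $L_n$, and let $\tau_n=\tr/d_n$ be its normalized trace. For $n\ge m$ and $b\in B_m$, let $\iota_{n,m}(b)$ be the compression of $I\otimes b$ to $L_n\subseteq\mathcal E^{\otimes(n-m)}\otimes L_m$. These maps are unital and positive, and $\iota_{n,m}\iota_{m,l}=\iota_{n,l}$.

\begin{definition}\label{regular}
We call $X$ \emph{regular} if
\begin{enumerate}
\item[(a)] $\omega_m(b)=\lim_n\tau_n(\iota_{n,m}(b))$ exists for all $m$ and all $b\in B_m$, and
\item[(b)] for each $\epsilon>0$ there is $\delta>0$ such that, for all large $n$, the conditions $0\le b\le I$ and $\omega_n(b)<\delta$ imply $\tau_n(b)<\epsilon$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{general}
The system $X$ is regular if and only if $\tr(\Theta_T^n(y))/d_n$ converges for every representation $T$ and every positive $y$ of finite trace. If $X$ is regular and $x=I-\Theta_T(I)$, then:
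\begin{enumerate}
\item[(1)] The limit $\kappa(T)=\lim_k\tr(I-\Theta_T^k(I))/\sum_{j<k}d_j$ exists and is at most $\tr(x)$. It is infinite exactly when $\tr(x)$ is.
\item[(2)] Suppose that $\sum d_n=\infty$, that the $\omega_m$ are faithful, and that $T$ is pure with $\tr(x)<\infty$. Then $\kappa(T)=\tr(x)$ if and only if $T$ is unitarily equivalent to an $X$-shift.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be regular. Since $H$ embeds in a multiple of $L^2(M)$, we can write $y=\sum\xi_i\xi_i^*$ with $M$-linear maps $\xi_i:L^2(M)\to H$. By (\ref{basic}) and dominated convergence it suffices to treat $y=\xi\xi^*$. Put $Z_n=(I\otimes\xi)^*\tilde T_n^*\tilde T_n(I\otimes\xi)\in B_n$. Then
\[
\tr(\Theta_T^n(y))/d_n=\tau_n(Z_n),\qquad 0\le Z_n\le\iota_{n,m}(Z_m)\le\|\xi\|^2I .
\]
As $\omega_n\circ\iota_{n,m}=\omega_m$, the numbers $\omega_n(Z_n)$ decrease to a limit $L$, and $\omega_n(\iota_{n,m}(Z_m)-Z_n)\le\omega_m(Z_m)-L$. By (b), $\limsup_n\tau_n(\iota_{n,m}(Z_m)-Z_n)$ tends to $0$ as $m\to\infty$. By (a), $\tau_n(Z_n)\to L$.

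For the converse, take positive $W_n\in B_n$ with $W_0=0$ and $W_{n+1}\ge\iota_{n+1,n}(W_n)$, and put $Z_n=(I+W_n)^{-1}$. On $H=\bigoplus L_n$ define $\tilde T:\mathcal E\otimes L_n\to L_{n+1}$ to be $Z_{n+1}^{1/2}p_{n+1}(I\otimes Z_n^{-1/2})$. This is a contraction because $\iota_{n+1,n}(Z_n^{-1})\le Z_{n+1}^{-1}$. Its iterates are $Z_{n+k}^{1/2}p_{n+k}(I\otimes Z_n^{-1/2})$, so it represents $X$. If $y$ is the projection onto $L_0$, then $\Theta_T^n(y)=Z_n$. Hence $\tau_n(I-Z_n)$ converges.

Given $m\geq1$ and $0\le b\le I$ in $B_m$, take $W_n=\epsilon\,\iota_{n,m}(b)$ for $n\ge m$ and $W_n=0$ otherwise. Since $\|I-Z_n-W_n\|\le\epsilon^2$ and $\epsilon$ is arbitrary, (a) follows.

If (b) fails for some $\epsilon$, choose inductively $0<n_1<k_1<n_2<\cdots$ and $0\le b_i\le I$ in $B_{n_i}$, with $\tau_{n_i}(b_i)\ge\epsilon$ and $\sum\omega_{n_i}(b_i)<\epsilon/4$. Put $W_n=\sum_{n_i\le n}\iota_{n,n_i}(b_i)$. By (a) we can take $k_i$ so large that $\tau_{k_i}(W_{k_i})<\epsilon/4$. Then $\tau_{k_i}(I-Z_{k_i})<\epsilon/4$, while $I-Z_{n_i}\ge I-(I+b_i)^{-1}\ge b_i/2$. This contradicts convergence.

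Assertion (1) follows from (\ref{basic}), together with the Stolz--Ces\`aro theorem when $\sum d_n=\infty$. In (2), a shift has $\tr\Theta_T^n(x)=d_n\tr(x)$. Conversely, let $\kappa(T)=\tr(x)$ and apply the first paragraph to $y=x$. Faithfulness gives $Z_m=\iota_{m,0}(Z_0)$ for each $\xi_i$. So $\tilde T_m$ is isometric on $X(m)\otimes\overline{xH}$; call the image $H_m$. Its vectors are fixed by $\Theta_T^m(I)$, hence killed by $\Theta_T^j(x)$ for $j<m$, hence orthogonal to $H_j$. By purity $\sum\Theta_T^m(x)=I$, so $H=\bigoplus H_m$ and $T$ is a shift.
\end{proof}

\begin{example}\label{examples}\upshape
For a product system, $\tau_n\circ\iota_{n,m}=\tau_m$, and we recover the existence theorem of \cite{MS}. The same identity holds for $X(n)=\cP_n$ by unitary invariance. In both cases the proof shows that $\tr(\Theta_T^n(y))/d_n$ decreases.

Next let $M=\mathbb C$ and let $X(n)$ be spanned by the admissible words of length $n$ for a primitive zero-one matrix. The Perron--Frobenius theorem gives (a), with $\omega_m\ge c\tau_m$ for a constant $c$ independent of $m$. So both parts of the theorem apply.
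\end{example}

\section{The Curvature of a Commuting Tuple}

Throughout this section $N$ is a von Neumann algebra with a faithful normal semifinite trace, and $T=(T_1,\dots,T_d)$ is a commuting tuple in $N$ with $\sum T_iT_i^*\le I$. We put $\Theta=\Theta_T$, $x=\Delta^2=I-\Theta(I)$ and $a_n=\tr\Theta^n(x)$, and we assume $\tr(x)<\infty$. We fix a homogeneous ideal $\fa$ of dimension $D=s+1\geq1$ that annihilates $T$. We use the notation of Section \ref{poly} for the union $V$ of the $D$-dimensional components of its zero set.

Let $T$ act on $L^2(N)$ on the left and put $Q=\lim\Theta^k(I)$. We recall the standard dilation \cite{Ar98}. By Athavale's theorem \cite{At}, the spherical isometry $Q^{1/2}\xi\mapsto Q^{1/2}T_i^*\xi$ has a minimal normal extension $U^*$, on a space $\cU$, with joint spectrum in $\mathbb S$. Let $z_i$ act on $\mathcal K=(H^2_d\otimes L^2(N))\oplus\cU$ as $M_{z_i}\oplus U_i$. Then
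\[
\Pi\xi=\Big(\sum_\gamma\frac{|\gamma|!}{\gamma!}z^\gamma\otimes\Delta T^{*\gamma}\xi\Big)\oplus Q^{1/2}\xi
\]
is an isometry with $\Pi^*z_i=T_i\Pi^*$. By minimality the right action of $N$ extends to $\cU$ and commutes with $U$. Put $H=\Pi L^2(N)$, $\cM=H^\perp$ and $h=\Pi\Delta$. Then $\cM$ is invariant under $\cP$ and $N$, and
\begin{equation}\label{model}
P_H(1\otimes e)=he,\qquad\|P_H(gh)\|=\|g(T)\Delta\|_2
\end{equation}
for $e\in N\cap L^2(N)$ and $g\in\cP$.

Let $\cA=L^\infty(\mu)\bar\otimes N$, with trace $\tau=\mu\otimes\tr$. The algebraic tensor product $\cA_0=C(\mathbb S)\odot N$ acts on the right on $L^2(\cA)$. It also acts on $\cU$, through the functional calculus of $U$; we write this action as $\xi\cdot b$. Decompose $\cU=\cU'\oplus\cU''$, where $\cU'$ embeds in a multiple of $L^2(\cA)$ and $\cU''$ is disjoint from $L^2(\cA)$. After adding a reducing summand to $\cU'$ and to $\cM$, we may assume that $\cU'=L^2(\mu;\mathcal D)$ for a multiple $\mathcal D$ of $L^2(N)$.

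We shall expand vectors of $\mathcal K$ at the points of $\Sigma$. Put $u=z_\zeta-1$, and give $u$ weight $2$ and the variables $t,w$ weight $1$. For $0\le j\le s$ let $\cT_j$ consist of the sums
\[
y=\sum_{2a+|\alpha|+|\beta|=j}u^at^\alpha w^\beta y_{a\alpha\beta},\qquad y_{a\alpha\beta}\in L^2(\cA),\qquad\|y\|^2=\sum\alpha!\beta!\|y_{a\alpha\beta}\|_2^2 .
\]
To $\cT_s$ we add the direct summand $L^2(\mu;\mathcal D)$. Let $\cT=\bigoplus\cT_j$, and let $\cJ=\bigoplus\cJ_j$ be the part that does not involve $u$ or $t$; it includes the added summand. Regarding vectors of $\mathcal D$ as constant functions in $\cU'$, we view elements of $\cT$ as functions of $\zeta$ with values in $\mathcal K$. This is a bounded inclusion of right $\cA$-modules $\cT\subseteq L^2(\mu;\mathcal K)$.

For $m=f\oplus\xi'\oplus\xi''\in\mathcal K$, where $f$ has homogeneous components $f^l$, put
\[
(\Tay m)(\zeta)=\Big(\sum_{2a+j\le s}u^a\sum_{l\ge j}\binom{l-j}af^l_{j,\zeta}\Big)\oplus\xi'(\zeta).
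\]
Rotating $\zeta$ by $e^{i\theta}$ multiplies $f^l_{j,\zeta}$ by $e^{i(l-j)\theta}$, so the terms of the inner sum are orthogonal in $L^2(\mu)$. By Lemma \ref{bessel}, $\Tay:\mathcal K\to\cT$ is bounded. Put $J=P_\cJ\Tay$.

For real $\chi\in C_c^\infty(0,\infty)$ and large $R$, let
\[
\varphi_R(\lambda)=\varphi^\chi_R(\lambda)=R^{-1/2}\sum_n\chi(n/R)\lambda^n.
\]
Summation by parts gives
\begin{equation}\label{parts}
R^a(\lambda-1)^a\varphi_R(\lambda)=R^{-1/2}\sum_{cR\le n\le CR}\big((-1)^a\chi^{(a)}(n/R)+O(1/R)\big)\lambda^n .
\end{equation}
In particular, for every $a$,
\begin{equation}\label{decay}
|\varphi_R(\lambda)|\le C_aR^{1/2}(1+R|1-\lambda|)^{-a},\qquad|\lambda|\le1 .
\end{equation}
We also write $\varphi_R$ for multiplication by $\varphi_R(z_\zeta)$ on $L^2(\mu;\mathcal K)$, and we put $W_Ry=W^\chi_Ry=R^{j/2}\varphi_Ry$ for $y\in\cT_j$. By (\ref{parts}), the product of $\varphi_R$ and a monomial of any weight $j$ has norm $O(R^{-j/2})$ in $H^2_d$. Using the last assertion of Lemma \ref{repro} for the added summand, we see that the $W_R$ are uniformly bounded module maps and that
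\begin{equation}\label{norm}
\|W_Ry\|^2\to\|y\|^2\int\chi(r)^2r^{-j}dr,\qquad y\in\cJ_j .
\end{equation}

\begin{lemma}\label{taylor}
For $m\in\mathcal K$ we have $[R^{s/2}\varphi_R(m-\Tay m)]\to0$. If $\xi''=0$, the convergence is in norm.
\end{lemma}

\begin{proof}
First let $m=f$. The part $f^>_\zeta$ depends only on the line $\mathbb C\zeta$. Averaging over rotations and using Lemma \ref{bessel}, we get
\[
R^s\|\varphi_Rf^>\|^2=R^{s-1}\sum_n\chi(n/R)^2\int\|z_\zeta^nf_\zeta^>\|^2d\mu\le C\sum_l\min(1,l/R)\|f^l\|^2\to0.
\]
For $j\le s$ the remainder is $\varphi_R(z_\zeta)\sum_lr_{l-j}(z_\zeta)f^l_{j,\zeta}$, where
\[
r_k(\lambda)=\lambda^k-\sum_{2a\le s-j}\binom ka(\lambda-1)^a.
\]
On the circle, $|r_k(\lambda)|^2\le C(k|1-\lambda|)^{s-j}\min(1,k|1-\lambda|)$, as one sees by treating $k|1-\lambda|\le1$ and $k|1-\lambda|\ge1$ separately. Only powers $z_\zeta^n$ with $n\ge cR$ occur. So $R^s$ times the squared norm of the remainder is at most
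\[
CR^{s-j}\sum_l\|\varphi_Rr_{l-j}\|^2_{L^2(\mathbb T)}\int\|f^l_{j,\zeta}\|^2d\mu\le C\sum_l\min(1,l/R)\|f^l\|^2\to0,
\]
by (\ref{decay}) and Lemma \ref{bessel}.

By (\ref{vol2}) and (\ref{decay}), the kernels $k_R(\eta,\zeta)=R^s|\varphi_R(\ip\eta\zeta)|^2$ have uniformly bounded $\mu$-integrals in each variable, and they tend to $0$ uniformly away from the diagonal. For $m=\xi'$ the squared norm in question is $\iint k_R\|\xi'(\eta)-\xi'(\zeta)\|^2d\mu\,d\mu$. It tends to $0$ for continuous $\xi'$, hence for all $\xi'$.

For $\xi\in\cU''$ put $y_R(\xi)=R^{s/2}\varphi_R\xi$. The same properties of $k_R$ give $\|y_R(\xi)\|\le C\|\xi\|$ and $\|y_R(\xi)b-y_R(\xi\cdot b)\|\to0$ for $b\in\cA_0$. By density we may assume that $\xi=\xi e$ for a projection $e\in N$ of finite trace. By disjointness and the bicommutant theorem, there is a self-adjoint $b\in e\cA_0e$ with $\|\xi\cdot b\|<\epsilon$ and $\|b-e\|_2<\epsilon$. The projection $p=1_{[1/2,\infty)}(b)\in\cA$ satisfies $\tau(e-p)\le4\epsilon^2$ and $\|y_R(\xi)p\|\le2\|y_R(\xi)b\|$. Testing with $p+1-e$ gives $\limsup[y_R(\xi)]\le4\epsilon^2+C\epsilon$.
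\end{proof}

\begin{definition}
The module of \emph{boundary relations} is
\[
\cR=\{y\in\cT:\ [R^{s/2}P_H\varphi^\chi_Ry]\to0\text{ for every }\chi\}.
\]
We put $\cN=\cR^\perp\cap\cJ$ and write $P$ for the projection onto $\Top\cN$.
\end{definition}

Since $\cM$ is invariant, $P_Hg=P_HgP_H$ for $g\in\cP$. So the $\cA$-module $\cR$ is stable under multiplication by $u$, $t_i$ and $w_i$, where we discard terms of weight greater than $s$ and products with the added summand. The discarded terms contribute $O(R^{-1/2})$, by (\ref{parts}), (\ref{decay}) and (\ref{vol2}). Lemma \ref{taylor} and (\ref{model}) show that
\begin{equation}\label{relations}
\Tay\cM\subseteq\cR,\qquad e-(\Tay h)e\in\cR\quad(e\in\cA\cap L^2(\cA)).
\end{equation}
The second relation is where the finiteness of $\tr(x)$ enters.

\begin{lemma}\label{lower}
We have $\cT_j=\In_j\cR\oplus\Top_j\cR^\perp$ and $\dim(\cR^\perp\cap\cT_{<s})<\infty$. If $y\in\In_j\cR$, then $\|P_HW_Ry\|\to0$.
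\end{lemma}

\begin{proof}
Multiply the second relation in (\ref{relations}) by the monomials of weight less than $j$. This shows that Lemma \ref{nogap} applies to the image of $\cR$ in $\cT_{<j}\oplus\cT_j$, and the first two assertions follow.

If $y$ is the $j$th component of an element of $\cR\cap\cT_{\ge j}$, then $[P_HW_Ry]\to0$, because the higher components contribute $O(R^{-1/2})$. Now $\|P_HW_Ry\|\le\|(P_HW_Ry)p\|+C\|y(1-p)\|$, and $\|y(1-p)\|\to0$ as $\tau(1-p)\to0$. So the convergence is in norm. It extends to the closure by uniform boundedness.
\end{proof}

\begin{lemma}\label{upper}
Let $\cN'=\cJ\ominus(J\cM)\cA$, which contains $\cN$. If $v\in\Top_j\cN'$ and $j+|\alpha|\le s$, then $\|P_\cM W_R(t^\alpha v)\|\to0$.
\end{lemma}

\begin{proof}
Put $\tilde\chi(r)=r^{s-j}\chi(r)$. With $t$ the coordinates at $\zeta$, and for $\Lambda\in\cJ_{\le j}$, define
\[
\psi_\zeta(\eta)=R^{|\alpha|/2}t^\alpha(\eta)\varphi_R^{\tilde\chi}(\ip\eta\zeta),\qquad(S_R\Lambda)(\zeta)=R^{s-j/2}J^*(\psi_\zeta\Lambda).
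\]
If $\Lambda\in\cN'$, then $S_R\Lambda$ takes its values in $H$. So it suffices to prove that $\|S_R\Lambda-W_R(t^\alpha\Lambda_j)\|\to0$ for all $\Lambda\in\cJ_{\le j}$. For $\Lambda$ in the added summand, where $j=s$ and $\alpha=0$, this is Lemma \ref{taylor}.

Let $\Lambda\in\cJ_i$ be orthogonal to that summand. By (\ref{decay}),
\[
|\psi_\zeta(\eta)|\le CR^{1/2}(1+R|1-\ip\eta\zeta|)^{-D-1},
\]
so the integral of $|\psi_\zeta(\eta)|$ in either variable is at most $CR^{1/2-D}$. Let $f$ be a unit vector of $H^2_d\otimes L^2(N)$, and let $J_i$ be the $i$th component of $J$. The part of $f$ of degree at least $R$ has an image under $J_i$ of squared $L^2$-norm at most $CR^{i-s}$, by Lemma \ref{bessel}. The rest has an image of squared supremum norm at most $CR^{i+1}$, since $\|f^l_{i,\eta}\|^2\le\binom li\|f^l\|^2$. Hence $\int|\psi_\zeta|\|J_if\|^2d\mu\le CR^{1/2+i-s}$. The Cauchy--Schwarz inequality gives
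\[
\|J^*(\psi_\zeta\Lambda)\|^2\le CR^{1/2+i-s}\int|\psi_\zeta|\,\|\Lambda\|^2d\mu .
\]
Integrating in $\zeta$, we get $\|S_R\Lambda\|^2\le CR^{i-j}\|\Lambda\|^2$.

Thus the components with $i<j$ are negligible. For $i=j$ it is enough to treat $\Lambda(\eta)=q_\eta\otimes e$, with $q$ as in Lemma \ref{repro} and $e\in L^2(N)$, since these have dense span. For such $\Lambda$,
\[
J^*(\psi_\zeta\Lambda)=\sum_m\frac{(m+j)!}{m!}\int z_\eta^m\psi_\zeta(\eta)\Lambda(\eta)\,d\mu(\eta).
\]
By rotation invariance, the $n$th term of $\psi_\zeta$ contributes only to $m=n+|\alpha|+k$. The resulting terms are orthogonal, so Lemma \ref{repro} gives $\|S_R\Lambda-z_\zeta^kW_R(t^\alpha\Lambda)\|\to0$. Here $z_\zeta^k$ shifts the coefficients of $\varphi_R$ by $k$ places, which changes the vector by $O(1/R)$.
\end{proof}

The two lemmas describe vectors that lie asymptotically in $\cM$ and in $H$. A count of dimensions shows that nothing is left over.

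\begin{proposition}\label{symbol}
For $y\in\cJ_j$, $\ \|P_HW_Ry\|^2\to\|Py\|^2\int\chi(r)^2r^{-j}dr$.
\end{proposition}

\begin{proof}
Let $\rho=u^at^\alpha$ run over the monomials in $u,t$ of weight $|\rho|\le s$, and put
\[
\mathcal G=\bigoplus_{|\rho|+j\le s}\rho\,\Top_j\cN .
\]
We claim that $\mathcal G=\Top\cR^\perp$. Let $v\in\Top_j\cN$ and $y'\in\In_{|\rho|+j}\cR$. By (\ref{parts}) and (\ref{norm}),
\[
\ip{W^\chi_Ry'}{W_R^{\chi^{(a)}}(t^\alpha v)}\to(-1)^a\ip{y'}{\rho v}\int\chi^{(a)}(r)^2r^{-j-|\alpha|}dr .
\]
The limit is $0$ by Lemmas \ref{lower} and \ref{upper}. So $\mathcal G\subseteq\Top\cR^\perp$, by Lemma \ref{lower}.

Order the monomials $\rho$ by nondecreasing weight, and write $\Lambda\in\cR^\perp$ as $\sum\rho\Lambda_\rho$ with $\Lambda_\rho\in\cJ_{\le s-|\rho|}$. The adjoint of multiplication by $\rho$ preserves $\cR^\perp$. If all coefficients after $\Lambda_\rho$ vanish, this adjoint maps $\Lambda$ to a positive multiple of $\Lambda_\rho$, so $\Lambda_\rho\in\cN$. Filtering $\cR^\perp$ by the last nonzero coefficient, and using Lemma \ref{top}, we obtain
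\begin{align*}
\dim(\Top\cR^\perp\ominus\Top\cN)&\le\dim(\cR^\perp\ominus\cN)\\
&\le\sum_{\rho\ne1}\dim(\cN\cap\cT_{\le s-|\rho|})=\dim(\mathcal G\ominus\Top\cN).
\end{align*}
The sum is finite by Lemma \ref{lower}, so the claim follows.

Now $y-Py$ is orthogonal to $\mathcal G$ and therefore lies in $\In_j\cR$. Apply Lemma \ref{lower} to $y-Py$, and Lemma \ref{upper} and (\ref{norm}) to $Py$.
\end{proof}

\begin{theorem}\label{exist}
If $\ell(\fa)\le D$, then $\kappa_0=\lim_na_n/n^s$ exists. If in addition $D\ge2$ or $\Theta$ is pure, then
\begin{equation}\label{formula}
\kappa_0=\sum_{|\beta|\le s}\frac1{\beta!}\|P(w^\beta h_0)\|^2,
\end{equation}
where $h_0$ is the component of $\Tay h$ of weight $0$.
\end{theorem}

\begin{proof}
Define $Z_n$ on $\cP_n$ by $\ip{Z_ng}g=\|P_H(gh)\|^2$. Then $\Tr Z_n=a_n$, $0\le Z_n\le\|h\|^2I$, and $Z_n$ vanishes on $\fa_n$. The hypothesis says that $(\fa+\mathfrak b)/\fa$ vanishes at every prime of dimension $D$. So $\fa_n\cap\mathfrak b_n$ has codimension $o(n^s)$ in $\mathfrak b_n$. By Lemma \ref{frame}, $a_n=\Tr(Z_nG_n)+o(n^s)$. That is,
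\[
\frac{a_n}{n^s}=\sum_{|\beta|\le s}b_{n-|\beta|,\beta}+o(1),\qquad b_{n,\beta}=\frac{n^{|\beta|}}{\beta!}\int\|P_H(z_\zeta^nw^\beta h)\|^2d\mu\le C .
\]
If $s=0$, the single sequence $b_{n,0}$ decreases, and so the limit exists.

Assume now that $s\ge1$ or $\cU=0$, and put $j=|\beta|$. The $\cU$-component of $R^{j/2}\varphi_Rw^\beta h$ has norm $O(R^{-s/2})$, by (\ref{decay}) and (\ref{vol2}). So Lemma \ref{taylor} gives $\|R^{j/2}\varphi_Rw^\beta h-W_R(w^\beta h_0)\|\to0$. Averaging over rotations and applying Proposition \ref{symbol}, we get
\[
\frac1R\sum_n\chi(n/R)^2(n/R)^{-j}b_{n,\beta}\to\frac{\|P(w^\beta h_0)\|^2}{\beta!}\int\chi(r)^2r^{-j}dr .
\]
Replace $\chi$ by $r^{j/2}\chi$ and sum over $\beta$. With $\kappa_0$ given by (\ref{formula}), we find that $R^{-1}\sum\chi(n/R)^2a_n/n^s\to\kappa_0\int\chi^2$. Finally, $a_n/\dim\cP_n$ decreases, by Example \ref{examples} applied to the rank one operator $\ip{\cdot}hh$ on $H$. Taking $\chi$ supported in $(1-\epsilon,1)$ and then in $(1,1+\epsilon)$ therefore gives $a_n/n^s\to\kappa_0$.
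\end{proof}

For pure maps the limit is an algebraic multiplicity. We write $\ker y$ also for the projection onto the kernel of $y$.

\begin{theorem}\label{value}
If $\ell(\fa)\le D$ and $\Theta$ is pure, then
\[
\tr(I-\Theta^k(I))=\tr(\ker\Theta^k(I))+o(k^D).
\]
If moreover $N$ is a type I factor with its usual trace, then $s!\,\kappa_0$ is an integer.
\end{theorem}

\begin{proof}
Here $\cU=0$. Put $c(\cM)=\dim\cN'$. Lemma \ref{upper} and Proposition \ref{symbol} give $\Top\cN'=\Top\cN$. By (\ref{relations}) and Lemma \ref{lower}, $P(w^\beta h_0)e=P(w^\beta e)$. Letting $e$ increase to $1$ through projections of finite trace, we see from (\ref{formula}) that
\begin{equation}\label{corank}
\kappa_0=\dim\Top\cN=c(\cM).
\end{equation}

Next grade $\mathcal K$ by degree and put $\cM^0=\bigoplus_n\In_n\cM$. This space is invariant and contains $\fa\otimes L^2(N)$. Since $g\otimes e-(gh)e\in\cM$, Lemma \ref{nogap}, applied over $N$, shows that its orthogonal complement is $H^0=\Top H$. The part of $H^0$ of degree $0$ is $e_0L^2(N)$, where $e_0=\ker\Theta(I)\le x$. The proof of (\ref{corank}) used only the pair $(H,h)$, and it applies equally to $(H^0,1\otimes e_0)$, with $\dim\Top_nH$ in place of $a_n$. The vectors of $H$ of degree less than $k$ form $\Pi(\ker\Theta^k(I)L^2(N))$. Hence
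\[
\tr(\ker\Theta^k(I))=\sum_{n<k}\dim\Top_nH=c(\cM^0)k^D/D+o(k^D).
\]
As $\ker\Theta^k(I)\le I-\Theta^k(I)$, it remains to show that $c(\cM)\le c(\cM^0)$.

We do this one complex line at a time. A measurable choice of a point on each rotation orbit gives $\cA=L^\infty(\mathbb T)\bar\otimes\mathcal B$ and $\cJ=L^2(\mathbb T)\otimes\cW$, where $\cW=\bigoplus_\beta w^\beta L^2(\mathcal B)$. Let $\lambda$ be the coordinate on $\mathbb T$; traces and dimensions are now taken over $\mathcal B$. The map $J$ sends vectors of degree $l$ into $\cW_l=\bigoplus_{|\beta|\le l}\lambda^{l-|\beta|}w^\beta L^2(\mathcal B)$, and $\bigoplus_{l\geq0}\cW_l=H^2\otimes\cW$.

Let $\mathcal C$ be the orthogonal complement in $H^2\otimes\cW$ of $\sum_{i\ge0}\lambda^i(J\cM)\mathcal B$, and let $Y$ be the compression of $\lambda$ to $\mathcal C$. That sum is stable under the $w_i$, which are linear forms with coefficients in $\mathcal B$. So $P_{\mathcal C}(w^\beta e)=P_{\mathcal C}(w^\beta Jh)e$ for $e\in\mathcal B\cap L^2(\mathcal B)$. Hence $Y$ is a pure contraction with $\Tr(I-YY^*)=\Tr(P_\cW P_{\mathcal C}P_\cW)<\infty$. Since $P_{\mathcal C}$ dominates the compression of $P_{\cN'}$, we have $\Tr(I-Y^kY^{*k})\ge k\,c(\cM)$.

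For any such contraction, Parrott's formula (see \cite[Proposition 4.26]{MS}) and the polar decomposition give
\[
\lim_m\tfrac1m\Tr(I-Y^mY^{*m})=\Tr(I-YY^*)-\Tr(I-Y^*Y)\le\dim\ker Y^* .
\]
No factor is needed here: one sums the identity $\Tr b-\Tr(YbY^*)=\Tr((I-Y^*Y)b)$ over $b=Y^j(I-YY^*)Y^{*j}$. Applying this to $Y^k$ gives $\dim\ker Y^{*k}\ge k\,c(\cM)$.

Now $\ker Y^{*k}\subseteq\mathcal C\cap\cW_{<k+s}$, and $\Top_l\mathcal C$ is orthogonal to $\sum_{i\le l}\lambda^{l-i}J(\In_i\cM)\mathcal B$. Let $c_l$ be the dimension of the orthogonal complement of this sum in $\cW_l$. It is finite because $\tr(e_0)<\infty$, and for $l\ge s$ it decreases to $c(\cM^0)$. Thus $k\,c(\cM)\le\sum_{l<k+s}c_l$, and $c(\cM)\le c(\cM^0)$.

In a type I factor, $\dim\Top_nH$ is the Hilbert function of a finitely generated graded module over $\cP/\fa$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{rigid}
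Suppose also that all associated primes of $\fa$ have dimension $D$, and put $A=\cP/\fa$. Then $\lim a_n/\dim A_n=\tr(x)$ if and only if $x$ is a projection and $H=(H^2_d\ominus\fa)\otimes xL^2(N)$, that is, $T$ is a shift.
\end{corollary}

\begin{proof}
A shift has $a_n=\tr(x)\dim A_n$. In general the limit equals that of $\dim\Top_nH/\dim A_n$, which is at most $\tr(e_0)$. So equality forces $x=e_0$, and then $H\subseteq(H^2_d\ominus\fa)\otimes xL^2(N)$. If the inclusion is proper, $\cM^0$ contains a homogeneous element $m$ that is nonzero in $A\otimes xL^2(N)$. The ring $A$ is torsion-free over a linear Noether normalization $\mathbb C[y_1,\dots,y_D]$, so it embeds in a free module. There the elements $y^\gamma m$, $|\gamma|=n$, have distinct leading monomials and the same leading coefficient. They therefore generate an $N$-module of dimension at least $cn^s$, and the limit is less than $\tr(x)$.
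\end{proof}

\section{The Exact Threshold for Completely Positive Maps}

We now show that the hypothesis of Theorem \ref{exist} cannot be weakened for any ideal. Suppose that $\fp^DA_\fp\ne0$, where $A=\cP/\fa$ and $\fp$ is a prime of dimension $D$. Then $\fp$ is an associated prime of the graded module $\fp^DA$, so there is a homogeneous $f\in\fp^D$ with $(\fa:f)=\fp$. Identify $A$, with its quotient norm $\|\cdot\|_\fa$, with a dense subspace of $F=H^2_d\ominus\fa$. Let $F_0$ be the closure of $Af$, and let $P_{<k}$ be the projection onto degrees less than $k$.

Let $\mathfrak q$ be the $\fp$-primary component of $\fa$; note that $f\notin\mathfrak q$. By the Ehrenpreis--Palamodov theorem \cite[Section 7.7]{Hor}, there are differential operators $\partial_i$ with polynomial coefficients such that $\mathfrak q=\{g:\partial_ig\in\fp\text{ for all }i\}$. Among the operators with $\partial\mathfrak q\subseteq\fp$ and $\partial(\cP f)\not\subseteq\fp$, take one of least order. Its commutators with the $z_i$ map $\cP f$ into $\fp$. So $\partial(gf)\equiv g\,\partial f$ modulo $\fp$, and $\partial f\notin\fp$.

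Choose a compact set $E$ of regular points of $V(\fp)$ in $\mathbb S$, which is the closure of a nonempty relatively open set, and on which $\partial f\ne0$. For $g\in\cP_n$ and $\zeta\in E$ we then have
\begin{equation}\label{eval}
|g(\zeta)|\le C(1+n)^C\|gf\|_\fa,\qquad\|gf\|_\fa\le\|f\|\|g\| .
\end{equation}
Thus $gf\mapsto g(\lambda\zeta)$ is a bounded functional on $F_0$ when $\zeta\in E$ and $|\lambda|<1$. We call its representing vector a \emph{kernel}.

\begin{lemma}\label{zeros}
For all large integers $R$ there is a subspace $Q_R\subseteq F_0$, spanned by finitely many kernels, such that $P_{Q_R}\to0$ strongly and $\Tr(P_{<CR}P_{Q_R})\ge cR^D$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_L\in E$ be a maximal family at projective distance at least $C_0/\sqrt R$ from one another. Then $cR^s\le L\le CR^s$. If $C_0$ is large, then $\sum_{k\ne i}|\ip{\zeta_i}{\zeta_k}|^R\le1/2$ for every $i$. So for $n\ge R$ the Gram matrix of the $z_{\zeta_i}^n$ lies between $1/2$ and $2$.

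Since $f$ vanishes to order $D$ along $\mathbb C\zeta_i$, we have $\|z_{\zeta_i}^Rf\|^2\le CR^{-D}$. Let $g_i$ be the basis of the span of the $z_{\zeta_i}^R$ with $g_i(\zeta_k)=\delta_{ik}$. Then $\sum\|g_if\|^2\le4\sum\|z_{\zeta_i}^Rf\|^2\le C/R$. Averaging over signs, we find $\epsilon_i=\pm1$ such that $h_R=R^{1/4}\sum\epsilon_ig_i$ satisfies $\|h_Rf\|\le CR^{-1/4}$.

Let $Q_R$ be spanned by the kernels at the points $\lambda\zeta_i$ with $\lambda^R=\epsilon_iR^{-1/4}$. At these points $h_R=1$. Hence $\|P_{Q_R}gf\|\le\|gh_Rf\|\to0$ for every $g\in\cP$, and $P_{Q_R}\to0$ strongly.

Let $v_{i,n}\in A_nf$ represent $gf\mapsto g(\zeta_i)$. By (\ref{eval}), $\|v_{i,n}\|\le C(1+n)^C$, and $\|\sum_ib_iv_{i,n}\|\ge c\|b\|_{\ell^2}$ for $n\ge R$. A finite Fourier transform shows that $Q_R$ consists of the vectors
\[
\sum_{r=0}^{R-1}\sum_{i=1}^Lb_{i,r}\sum_{m\ge0}(\epsilon_iR^{-1/4})^mv_{i,r+mR}.
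\]
The terms with $m=1$ have total norm at least $cR^{-1/4}\|b\|_{\ell^2}$. For a large fixed $m_0$, those with $m\ge m_0$ have total norm $o(R^{-1/4})\|b\|_{\ell^2}$. So $\dim Q_R=LR$, and for large $R$ every vector of $Q_R$ has at least half of its squared norm in degrees less than $(m_0+1)R$.
\end{proof}

If $T$ is a commuting row contraction in a semifinite factor, let $\fa(T)$ be the ideal generated by the homogeneous polynomials that annihilate $T$. By \cite[Proposition 4.11]{MS}, $d(\Theta_T^n)=\dim(\cP/\fa(T))_n$.

\begin{theorem}\label{main}
Let $\fa$ be a homogeneous ideal of dimension $D\ge1$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\ell(\fa)\le D$.
\item[(2)] The curvature $\kappa(\Theta_T,\tr)$ exists in $[0,\infty]$ for every commuting row contraction $T$ in a semifinite factor with $\fa(T)=\fa$.
\item[(3)] It exists for every pure commuting row contraction $T$ on a Hilbert space with $\fa(T)=\fa$ and defect of rank one.
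\end{enumerate}
If they hold, and $\Theta_T$ is pure with $\fa(T)=\fa$ and $\tr(I-\Theta_T(I))<\infty$, then
\[
\kappa(\Theta_T,\tr)=\lim_{k\to\infty}\frac{\tr(\ker\Theta_T^k(I))}{\sum_{j<k}d(\Theta_T^j)} .
\]
\end{theorem}

\begin{proof}
The denominators are asymptotic to a positive multiple of $k^D$. If the defect has infinite trace, the limit is $\infty$. So Theorem \ref{exist} shows that (1) implies (2), and Theorem \ref{value} gives the formula. Clearly (2) implies (3).

Suppose that (1) fails, and use the notation above. If $Q$ is finite-dimensional, then $\|P_QP_{Q_R}\|\to0$, so $P_{Q+Q_R}\to P_Q$ strongly. We can therefore choose $R_1<k_1<R_2<\cdots$ such that the spaces $Q^{(i)}=Q_{R_1}+\dots+Q_{R_i}$ satisfy
\[
\dim Q^{(i)}\le\sqrt{k_i},\qquad\Tr\big(P_{<k_i}(P_{Q^{(i+1)}}-P_{Q^{(i)}})\big)\le2^{-i}.
\]
Let $Q$ be the closure of their union. Then $\Tr(P_{<k_i}P_Q)\le\sqrt{k_i}+1$, whereas $\Tr(P_{<CR_i}P_Q)\ge cR_i^D$. So $\Tr(P_{<k}P_Q)/k^D$ does not converge.

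The space $F_0\ominus Q$ is defined by vanishing at a set of points, so it is invariant. Let $T$ be the compression of the $d$-shift to $H=(F\ominus F_0)\oplus Q$. It is pure, its defect has rank one, and
\[
\tr(I-\Theta_T^k(I))=\Tr(P_{<k}P_H)=\dim(A/Af)_{<k}+\Tr(P_{<k}P_Q).
\]
The first term on the right, divided by $k^D$, converges. So the left side, divided by $k^D$, does not.

It remains to check that $\fa(T)=\fa$. Modulo $\fa$, a homogeneous relation of $T$ lies in $F_0\ominus Q$. So it equals $gf$, where $g$ is homogeneous and vanishes on all the lines $\mathbb C\zeta_i$ used in the construction. The closure of the union of these lines contains $E$. Hence $g\in\fp$ and $gf\in\fa$. Thus (3) fails.
\end{proof}

\begin{example}\upshape
Let $d\ge2$ and $\fa=(z_d^m)$. Then $D=d-1$ and $\ell(\fa)=m$, so the curvature always exists precisely when $m\le d-1$. For $d=m=2$ we obtain a pure map on $B(H)$ with defect of rank one and $d(\Theta^n)=2$ for all $n\ge1$, for which $\tr(I-\Theta^k(I))/k$ does not converge.
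\end{example}

\begin{example}\upshape
Let $d\ge3$, $\fa=(z_d^2)$ and $X(n)=\cP_n\ominus\fa_n$. Let $b_n$ be the projection onto the multiples of $z_d$ in $X(n)$. Then $\tau_n(b_n)\to1/2$, while $\iota_{n,m}(b_m)=(m/n)b_n$ and so $\omega_m(b_m)=0$. Thus $X$ is not regular, and by Theorem \ref{general} some sequence $\tr(\Theta_T^n(y))/d_n$ diverges. Nevertheless the curvature of every representation of $X$ exists, by Theorem \ref{exist}.
\end{example}

\end{document}
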